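\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\newcommand{\Lab}{L^{\mathrm{ab}}}
\newcommand{\LVab}{LV^{\mathrm{ab}}}
\newcommand{\Ereg}{E^0_{\mathrm{reg}}}
\newcommand{\Mat}{\mathbb M}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}

\title[Weighted graphs, separated graphs and matrices]
{A matrix proof of Ara's isomorphisms for weighted and separated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ara's theorems realizing algebras of a weighted graph
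$(E,\omega)$ as full corners of algebras of bipartite separated graphs. These
concern $L(E,\omega)$ for vertex weighted graphs, and $L_1(E,\omega)$ and
$\Lab(E,\omega)$ for arbitrary weights. In each case injectivity is read off
from an explicit matrix representation, and only the defining relations are
used. The proof does not need local finiteness, and it works over any
commutative ring with involution.
\end{abstract}

\maketitle

\section{Introduction}

In a weighted graph $(E,\omega)$, every edge $e$ carries a positive integer
$\omega(e)$, and in a separated graph the edges leaving each vertex are divided
into classes. Both kinds of graphs have Leavitt path algebras, defined by Hazrat
\cite{Haz} and by Ara and Goodearl \cite{AG} respectively. Leavitt's algebras
$L(m,n)$ \cite{Lea} belong to the first family, and are full corners of members
of the second.

Ara \cite{Ara} proved that this connection is a general one. A bipartite
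separated graph has an upper algebra $LV$ and a lower algebra $LW$, which are
the corners of its Leavitt path algebra at the two levels of vertices. The main
results of \cite{Ara} are the $*$-isomorphisms
\[
L(E,\omega)\cong LW(E(\omega),C(\omega)),\qquad
L_1(E,\omega)\cong LV(E(\omega)_1,C(\omega)^1).
\]
The first holds for row-finite vertex weighted graphs \cite[Theorem 2.12]{Ara}.
The second, in which $L_1(E,\omega)$ is a quotient of $L(E,\omega)$ generated by
partial isometries, is proved for all locally finite weighted graphs
\cite[Theorem 3.12]{Ara}. It has a counterpart for the abelianized algebras
\cite[Theorem 4.4]{Ara}.

The original proofs draw on a good deal of structure theory. The algebras $LV$
and $LW$ are defined by presentations, and are identified with corners by means
of the normal form \cite[Corollary 2.8]{AG}, which comes from the Diamond Lemma.
The second isomorphism is then derived from the first. One passes to the
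$1$-step resolution of Ara and Exel, restricts to a corner the kernel described
in \cite[Theorem 5.1]{AE}, and matches it with the relations of $L_1(E,\omega)$
by a case analysis. This settles vertex weighted graphs. Arbitrary weights
require in addition a quotient by a hereditary saturated set, as in \cite{AL},
and a second computation of an ideal in a corner. A third such computation gives
the abelianized version.

Our aim is to show that all these steps can be omitted. Let $A$ be the algebra
of the weighted graph and $L$ that of the separated graph. Ara's map $A\to L$ is
onto the corner because a path of even length is a product of paths of length
two. We write down a homomorphism from $L$ to matrices over $A$ such that the
composition is
\[
a\longmapsto\begin{pmatrix}a&0\\0&0\end{pmatrix},
\]
and injectivity follows. Section~\ref{sec:vertex} does this for $L(E,\omega)$.
Section~\ref{sec:L1} does it for $L_1(E,\omega)$, directly for arbitrary weights
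and without using the vertex weighted case. In Section~\ref{sec:ab} we observe
that the same matrices serve for $\Lab(E,\omega)$. Each theorem is obtained both
for the presented algebra and for the corner, and for all row-finite graphs. No
result from the literature enters the proofs.

The separated graphs and the isomorphisms themselves are those of \cite{Ara}.
The closest precedent for our method is \cite[Proposition 2.12]{AG}, where the
separated graph algebra containing $L(m,n)$ is identified with
$M_{n+1}(L(m,n))$; see also \cite[Section 9]{AE}. The representation in
Section~\ref{sec:vertex} is a many-vertex form of that identification. The main
point of this note is that $L_1(E,\omega)$ has an equally simple one, given in
\eqref{eq:Theta1}. Related isomorphisms and Morita equivalences for finite
graphs, obtained by splitting and eliminating vertices, are studied by Preusser
\cite{Pr}.

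\section{Bipartite separated graphs and vertex weighted graphs}
\label{sec:vertex}

We first recall the definitions. Fix a commutative unital ring $K$ with
involution. All presentations are taken in the category of not necessarily
unital $*$-algebras over $K$. A \emph{projection} is a self-adjoint idempotent.

\begin{definition}[\cite{AG}]
A \emph{finitely separated graph} $(F,D)$ consists of a directed graph
$F=(F^0,F^1,r,s)$ and a family $D=\bigsqcup_{u\in F^0}D_u$, where $D_u$
partitions $s^{-1}(u)$ into nonempty finite sets. We write $x\sim y$ if the
edges $x,y$ lie in the same member of $D$. The $*$-algebra $L(F,D)$ has
generators $F^0\sqcup F^1$ and the following relations:
\begin{enumerate}
\item[(V)] the vertices are mutually orthogonal projections;
\item[(E)] $s(x)x=x=xr(x)$ for $x\in F^1$;
\item[(SCK1)] $x^*y=\delta_{x,y}r(x)$ for $x\sim y$;
\item[(SCK2)] $\sum_{x\in X}xx^*=u$ for $u\in F^0$ and $X\in D_u$.
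\end{enumerate}
\end{definition}

We call $(F,D)$ \emph{bipartite} if $F^0$ is the disjoint union of the upper
level $F^{0,0}=s(F^1)$ and the lower level $F^{0,1}=r(F^1)$. The corresponding
corners of $L=L(F,D)$ are
\[
VLV=\sum_{u,u'\in F^{0,0}}uLu',\qquad WLW=\sum_{u,u'\in F^{0,1}}uLu'.
\]
Both are full, that is, they generate $L$ as an ideal, by (SCK1) and (SCK2)
respectively.

\begin{definition}[\cite{Ara}]
Let $(F,D)$ be bipartite. The \emph{upper algebra} $LV(F,D)$ is generated by
mutually orthogonal projections $p_u$, $u\in F^{0,0}$, and elements $\tau(x,y)$,
for edges with $r(x)=r(y)$, subject to
$\tau(x,y)=\tau(y,x)^*=p_{s(x)}\tau(x,y)p_{s(y)}$ and
\begin{enumerate}
\item[(T1)] $\tau(x,y)\tau(y',z)=\delta_{y,y'}\tau(x,z)$ for $y\sim y'$;
\item[(T2)] $\sum_{x\in X}\tau(x,x)=p_u$ for $X\in D_u$.
\end{enumerate}
The \emph{lower algebra} $LW(F,D)$ is generated by mutually orthogonal
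projections $p_u$, $u\in F^{0,1}$, and elements $\rho(x,y)$, for edges with
$s(x)=s(y)$ and $x\not\sim y$, subject to
$\rho(x,y)=\rho(y,x)^*=p_{r(x)}\rho(x,y)p_{r(y)}$ and
\begin{enumerate}
\item[(R)] $\sum_{y\in X}\rho(x,y)\rho(y,z)=\rho(x,z)$ for $X\in D_u$ and
$x,z\in s^{-1}(u)\setminus X$.
\end{enumerate}
Here $\rho(x,z)$ stands for $\delta_{x,z}p_{r(x)}$ when $x\sim z$.
\end{definition}

We need only the easy half of the comparison between these algebras and the
corners.

\begin{lemma}\label{lem:onto}
Let $(F,D)$ be bipartite and $L=L(F,D)$. The assignments $p_u\mapsto u$,
$\tau(x,y)\mapsto xy^*$ and $\rho(x,y)\mapsto x^*y$ define surjective
$*$-homomorphisms
\[
\varphi_V\colon LV(F,D)\to VLV,\qquad \varphi_W\colon LW(F,D)\to WLW.
\]
\end{lemma}

\begin{proof}
The images satisfy (T1) and the convention on $\rho(x,z)$ by (SCK1), they
satisfy (T2) and (R) by (SCK2), and they satisfy the remaining relations by (V)
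and (E). Again by (V) and (E), $L$ is spanned by the vertices and the paths
formed from edges $x$ and reversed edges $x^*$. Such a path changes level at
every step. It is therefore a product of factors $xy^*$ with $r(x)=r(y)$ if both
of its ends are upper, and of factors $x^*y$ with $s(x)=s(y)$ if both are lower.
\end{proof}

\begin{definition}[\cite{Haz,Ara}]
A \emph{weighted graph} $(E,\omega)$ is a graph $E$ without isolated vertices,
with all sets $s^{-1}(v)$ finite, together with a map
$\omega\colon E^1\to\{1,2,\dots\}$. Put $\Ereg=s(E^1)$, and let $\omega(v)$ be
the largest weight of an edge in $s^{-1}(v)$, or $0$ if there is none. The graph
is \emph{vertex weighted} if $\omega(e)=\omega(s(e))$ for all $e$. In that case
$L(E,\omega)$ is the $*$-algebra with generators $v\in E^0$ and $e_i$, for
$e\in E^1$ and $1\le i\le\omega(e)$, and the following relations:
\begin{enumerate}
\item[(W0)] the vertices are mutually orthogonal projections, and
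$s(e)e_i=e_i=e_ir(e)$;
\item[(W1)] $\sum_{e\in s^{-1}(v)}e_ie_j^*=\delta_{i,j}v$ for
$1\le i,j\le\omega(v)$;
\item[(W2)] $\sum_{i=1}^{\omega(v)}e_i^*f_i=\delta_{e,f}r(e)$ for
$e,f\in s^{-1}(v)$.
\end{enumerate}
\end{definition}

\begin{notation}
Given $E$ and a $*$-algebra $A$, let $\Mat(A)$ be the $*$-algebra of matrices
over $A$ indexed by $\{0\}\sqcup E^1$ and having finitely many nonzero entries.
The matrix with $a$ in position $(k,l)$ and zeros elsewhere is denoted by
$a\ep_{kl}$. Thus $(a\ep_{kl})^*=a^*\ep_{lk}$, and $a\mapsto a\ep_{00}$ is an
injective $*$-homomorphism.
\end{notation}

\begin{definition}[\cite{Ara}]
Let $(E,\omega)$ be vertex weighted. The bipartite separated graph
$(E(\omega),C(\omega))$ has upper vertices $v_0$, for $v\in\Ereg$, and lower
vertices $v_1$, for $v\in E^0$. The edges leaving $v_0$ form two classes,
\[
X_v=\{\tilde e: e\in s^{-1}(v)\},\qquad Y_v=\{h(v,i):1\le i\le\omega(v)\},
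\]
with ranges $r(\tilde e)=r(e)_1$ and $r(h(v,i))=v_1$.
\end{definition}

\begin{theorem}[{cf.\ \cite[Theorem 2.12]{Ara}}]\label{thm:vertex}
Let $(E,\omega)$ be a vertex weighted graph and $(F,D)=(E(\omega),C(\omega))$.
There are $*$-isomorphisms
\[
L(E,\omega)\xrightarrow{\ \Phi\ }LW(F,D)\xrightarrow{\ \varphi_W\ }WL(F,D)W,
\]
where $\Phi$ is determined by $\Phi(v)=p_{v_1}$ and
$\Phi(e_i)=\rho(h(s(e),i),\tilde e)$.
\end{theorem}

\begin{proof}
The proposed images satisfy (W0) by definition. For them, (W1) is relation (R)
with $X=X_v$, and (W2) is relation (R) with $X=Y_v$. So $\Phi$ exists. It is
onto, since each generator of $LW(F,D)$ has the form $\Phi(v)$, $\Phi(e_i)$ or
$\Phi(e_i)^*$.

Define $\Theta\colon L(F,D)\to\Mat(L(E,\omega))$ on generators by
\begin{equation}\label{eq:Theta}
\begin{aligned}
v_1&\mapsto v\ep_{00}, &\qquad
v_0&\mapsto\sum_{e\in s^{-1}(v)}r(e)\ep_{ee},\\
\tilde e&\mapsto r(e)\ep_{e0}, &
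h(v,i)&\mapsto\sum_{e\in s^{-1}(v)}e_i^*\ep_{e0}.
\end{aligned}
\end{equation}
Relations (V) and (E) follow from (W0) and the disjointness of the sets
$s^{-1}(v)$. For $X_v$, relations (SCK1) and (SCK2) hold because
$\Theta(\tilde e)^*\Theta(\tilde f)=\delta_{e,f}r(e)\ep_{00}$ and
$\Theta(\tilde e)\Theta(\tilde e)^*=r(e)\ep_{ee}$. For $Y_v$ they are (W1) and
(W2): with $e,f$ running over $s^{-1}(v)$,
\begin{align*}
\Theta(h(v,i))^*\Theta(h(v,j))
 &=\sum_e e_ie_j^*\ep_{00}=\delta_{i,j}\Theta(v_1),\\
\sum_i\Theta(h(v,i))\Theta(h(v,i))^*
 &=\sum_{e,f}\Big(\sum_i e_i^*f_i\Big)\ep_{ef}=\Theta(v_0).
\end{align*}
Hence $\Theta$ is a $*$-homomorphism. The composition $\Theta\varphi_W\Phi$
sends $v$ to $v\ep_{00}$ and $e_i$ to
$\Theta(h(s(e),i))^*\Theta(\tilde e)=e_i\ep_{00}$, so it is the injective map
$a\mapsto a\ep_{00}$. Thus $\Phi$ and $\varphi_W$ are surjections whose
composition is injective, and both are bijective.
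\end{proof}

\section{The algebra $L_1(E,\omega)$}\label{sec:L1}

From now on the weights are arbitrary. We recall the algebra and the separated
graph to be compared.

\begin{definition}[\cite{Ara}]
For a weighted graph $(E,\omega)$, the $*$-algebra $L_1(E,\omega)$ has
generators $v\in E^0$ and $e_i$, for $e\in E^1$ and $1\le i\le\omega(e)$. Its
relations are (W0) and
\begin{enumerate}
\item[(L1)] $e_ie_j^*=0$ for $i\ne j$;
\item[(L2)] $e_i^*f_i=0$ for $e\ne f$ with $s(e)=s(f)$ and
$\omega(e),\omega(f)\ge i$;
\item[(L3)] $\sum_{e\in s^{-1}(v),\,\omega(e)\ge i}e_ie_i^*=v$ for
$1\le i\le\omega(v)$;
\item[(L4)] $\sum_{i=1}^{\omega(e)}e_i^*e_i=r(e)$ for $e\in E^1$.
\end{enumerate}
\end{definition}

Put $q_{e,i}=e_i^*e_i$. Multiplying (L4) on the left by $e_i$ and using (L1), we
get $e_iq_{e,i}=e_i$. Together with (L1), this gives
\begin{equation}\label{eq:q}
e_iq_{e,j}=\delta_{i,j}e_i,\qquad q_{e,i}q_{e,j}=\delta_{i,j}q_{e,i}.
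\end{equation}

\begin{definition}[\cite{Ara}]
The graph $E(\omega)_1$ has upper level $E^0$. For each $e\in E^1$ and
$1\le i\le\omega(e)$ it has one lower vertex $v(e,i)$ and two edges:
\[
s(e)\xrightarrow{\ \alpha^i(e)\ }v(e,i)\xleftarrow{\ \alpha^e(i)\ }r(e).
\]
The members of $C(\omega)^1$ are the sets
\begin{align*}
X(v,i)&=\{\alpha^i(e): e\in s^{-1}(v),\ \omega(e)\ge i\}
 &&(v\in E^0,\ 1\le i\le\omega(v)),\\
X(e)&=\{\alpha^e(i):1\le i\le\omega(e)\} &&(e\in E^1).
\end{align*}
They are finite and nonempty. So $(E(\omega)_1,C(\omega)^1)$ is a bipartite
finitely separated graph, whether or not $E$ is locally finite.
\end{definition}

\begin{theorem}[{cf.\ \cite[Theorem 3.12]{Ara}}]\label{thm:L1}
Let $(E,\omega)$ be a weighted graph and $(F,D)=(E(\omega)_1,C(\omega)^1)$.
There are $*$-isomorphisms
\[
L_1(E,\omega)\xrightarrow{\ \Phi_1\ }LV(F,D)\xrightarrow{\ \varphi_V\ }VL(F,D)V,
\]
where $\Phi_1$ is determined by $\Phi_1(v)=p_v$ and
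$\Phi_1(e_i)=\tau(\alpha^i(e),\alpha^e(i))$.
\end{theorem}

\begin{proof}
The proposed images satisfy (W0) by definition. For $s(e)=s(f)$, relation (T1)
gives
\begin{align*}
\Phi_1(e_i)\Phi_1(e_j)^*&=\delta_{i,j}\,\tau(\alpha^i(e),\alpha^i(e)),\\
\Phi_1(e_i)^*\Phi_1(f_i)&=\delta_{e,f}\,\tau(\alpha^e(i),\alpha^e(i)).
\end{align*}
This proves (L1) and (L2), and turns (L3) and (L4) into (T2) for $X(v,i)$ and
$X(e)$. So $\Phi_1$ exists. Exactly two edges end at $v(e,i)$, and the four
generators $\tau(x,y)$ formed from them are the images of $e_i$, $e_i^*$,
$e_ie_i^*$ and $e_i^*e_i$. Hence $\Phi_1$ is onto.

Define $\Theta_1\colon L(F,D)\to\Mat(L_1(E,\omega))$ on generators by
\begin{equation}\label{eq:Theta1}
\begin{aligned}
v&\mapsto v\ep_{00}, &\qquad v(e,i)&\mapsto q_{e,i}\ep_{ee},\\
\alpha^i(e)&\mapsto e_i\ep_{0e}, & \alpha^e(i)&\mapsto q_{e,i}\ep_{0e}.
\end{aligned}
\end{equation}
Relations (V) and (E) follow from (W0) and \eqref{eq:q}. For $X(v,i)$, relations
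(SCK1) and (SCK2) read
\[
e_i^*f_i\,\ep_{ef}=\delta_{e,f}\,q_{e,i}\ep_{ee},\qquad
\sum_{e\in s^{-1}(v),\,\omega(e)\ge i}e_ie_i^*\,\ep_{00}=v\ep_{00},
\]
and they hold by (L2) and (L3). For $X(e)$ they read
\[
q_{e,i}q_{e,j}\,\ep_{ee}=\delta_{i,j}\,q_{e,i}\ep_{ee},\qquad
\sum_{i=1}^{\omega(e)}q_{e,i}^2\,\ep_{00}=r(e)\ep_{00},
\]
and they hold by \eqref{eq:q} and (L4). Hence $\Theta_1$ is a $*$-homomorphism.
The composition $\Theta_1\varphi_V\Phi_1$ sends $v$ to $v\ep_{00}$ and $e_i$ to
$(e_i\ep_{0e})(q_{e,i}\ep_{e0})=e_i\ep_{00}$, so it is the injective map
$a\mapsto a\ep_{00}$. The surjections $\Phi_1$ and $\varphi_V$ are therefore
bijective.
\end{proof}

\begin{remark}
The formulas \eqref{eq:Theta1} are found as follows. The element
$t_e=\sum_i\alpha^e(i)$ of $L(F,D)$ satisfies $t_e^*t_e=\sum_i v(e,i)$ and
$t_et_e^*=r(e)$. So the $t_e$ carry the lower level, piece by piece, into the
upper one. Letting $t_0$ act as the sum of the upper vertices, one records an
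element $b$ by the matrix $(t_kbt_l^*)_{k,l}$, whose entries lie in the upper
corner. Exchanging the levels and taking $t_e=\tilde e^*$ leads to
\eqref{eq:Theta}.
\end{remark}

\section{The algebra $\Lab(E,\omega)$}\label{sec:ab}

It remains to pass to the abelianized algebras. This is immediate, because each
matrix in \eqref{eq:Theta1} has at most one nonzero entry, and that entry is a
monomial.

\begin{definition}[\cite{AE,Ara}]
For a subset $S$ of a $*$-algebra, let $\langle S\rangle$ be the multiplicative
semigroup generated by $S\cup S^*$, and let $J(S)$ be the ideal generated by the
commutators $[aa^*,bb^*]$ with $a,b\in\langle S\rangle$. It is a $*$-ideal. Put
\begin{gather*}
\Lab(E,\omega)=L_1(E,\omega)/J(\{e_i\}),\qquad \Lab(F,D)=L(F,D)/J(F^1),\\
\LVab(F,D)=LV(F,D)/J(\{\tau(x,y)\}).
\end{gather*}
The image of $VL(F,D)V$ in $\Lab(F,D)$ is a full corner, denoted by
$\ol V\Lab(F,D)\ol V$.
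\end{definition}

In all three cases one may add the vertex projections to $S$ without changing
$J(S)$, since they commute with every $aa^*$, $a\in\langle S\rangle$.

\begin{theorem}[{cf.\ \cite[Theorem 4.4]{Ara}}]
Let $(E,\omega)$ be a weighted graph and $(F,D)=(E(\omega)_1,C(\omega)^1)$. The
maps $\Phi_1$ and $\varphi_V$ induce $*$-isomorphisms
\[
\Lab(E,\omega)\longrightarrow\LVab(F,D)\longrightarrow\ol V\Lab(F,D)\ol V.
\]
\end{theorem}

\begin{proof}
The map $\Phi_1$ sends each $e_i$ to some $\tau(x,y)$, and $\varphi_V$ sends
each $\tau(x,y)$ into $\langle F^1\rangle$. So both induce maps of the
quotients, and these are surjective.

Let $U$ be the image of $\langle\{e_i\}\rangle$ in $\Lab(E,\omega)$. The
matrices $a\ep_{kl}$ with $a\in U$, together with $0$, form a semigroup closed
under $*$, and the elements $(a\ep_{kl})(a\ep_{kl})^*=aa^*\ep_{kk}$ commute with
one another. By \eqref{eq:Theta1}, the map $L(F,D)\to\Mat(\Lab(E,\omega))$
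induced by $\Theta_1$ sends every edge into this semigroup. It therefore
vanishes on $J(F^1)$ and factors through $\Lab(F,D)$. The composition
\[
\Lab(E,\omega)\to\LVab(F,D)\to\ol V\Lab(F,D)\ol V\to\Mat(\Lab(E,\omega))
\]
is again $a\mapsto a\ep_{00}$, so the two surjections are bijective.
\end{proof}

\end{document}
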